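# Bifurcations to stable pulsating solitons with quantized periods in the cubic-quintic complex Ginzburg-Landau equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stable pulsating solitons of large amplitude are constructed for the cubic-quintic complex Ginzburg-Landau equation (CGLE) near its Schrödinger limit. No trial function or truncation is used. The solutions are uniformly close to explicit two-soliton breathers with amplitude ratio $\sqrt{n/(n+1)}$, for infinitely many integers $n$. Their period and modulation depth can be arbitrarily large. Adiabatic perturbation theory predicts that these states are saddles. They are stabilized by radiation at the edge of the continuous spectrum. Each is born, with an unstable partner, at a saddle-node boundary for which an asymptotically exact formula is derived.

---

The CGLE governs the envelope of a wave in a medium where dispersion and nonlinearity compete with gain and loss [1]. With cubic and quintic terms, it is a standard model of a passively mode-locked laser. Besides stationary pulses, it supports pulsating solitons, whose shape repeats periodically. These are known from simulations [2,3] and laser experiments [4], and are now the subject of a large literature [5].

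The analytic theory of pulsations rests mainly on trial functions. Tsoy and Akhmediev [6] noted the lack of analytic expressions for pulsating solutions and their bifurcation boundaries. They reduced the CGLE to five moment equations and located limit cycles of that model numerically. Related reductions followed [7,8], but the error of such models is not controlled. For the CGLE itself, Kapitula and Sandstede [9] found an oscillatory instability of the stationary soliton near the nonlinear Schrödinger equation (NLSE). That work and later spectral studies [10] do not construct a pulsating state.

Pulsating solitons are usually regarded as distinct [6,8] from the higher-order NLSE solitons of Satsuma and Yajima [11], although a resemblance was noticed in a related coupled system [12]. Here we prove that certain higher-order solitons continue to attractors of the full CGLE, and we find their profiles, periods and bifurcation boundaries. Averaging over solitons and radiative damping are familiar ideas from perturbation theory [13,14]. The new element is that radiation near a threshold changes the stability of the averaged dynamics.

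We take anomalous dispersion and give the non-integrable terms a common small factor $h>0$:

$$\psi_t=X(\psi)+hG(\psi),\qquad X=\tfrac i2\psi_{xx}+i|\psi|^2\psi,$$
$$G=\delta\psi+\beta\psi_{xx}+\epsilon|\psi|^2\psi+(\mu+i\nu)|\psi|^4\psi .\tag{1}$$

This is the equation of Ref. [6] with $D=1$, and we keep its sign range $\delta,\mu<0$, $\beta,\epsilon>0$. For $h=0$ and amplitudes $a=a_1>b=a_2>0$, it has the breather solution

$$\Psi=\frac{(a^2-b^2)(aS_1e^{i\theta_1}-bS_2e^{i\theta_2})}{\Delta},\qquad \Delta=a^2+b^2-2ab\,[T_1T_2+S_1S_2\cos(\theta_1-\theta_2)].\tag{2}$$

Here $S_j=\operatorname{sech}a_j(x-x_j)$, $T_j=\tanh a_j(x-x_j)$ and $\theta_j=a_j^2t/2$. Unless stated otherwise, $x_j=0$. We write $\rho=|\Psi|^2$.

With $C=\cosh x$, $S=\sinh x$, $U=C-xS$ and $R^2=C^2+x^2$, define

$$j_3=\frac43\int\frac{C^2}{R^3}dx,\qquad j_5=\int\Big(\frac{7U^4}{4R^9}+\frac{9C^2U^2}{R^7}+\frac{5C^4}{4R^5}\Big)dx,\qquad \chi=\frac{j_5}{j_3}.\tag{3}$$

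Fix $\mu<0$, and choose $\beta$ and $\delta$ so that

$$\epsilon_0=\chi|\mu|,\qquad \frac85<\frac{2\epsilon_0-\beta}{|\mu|}<\frac{16}5,\qquad \delta=\frac{\beta-2\epsilon_0}3+\frac{8|\mu|}{15}.\tag{4}$$

We show below that $\chi>2$, so $\beta>0$ and $\delta<0$. A solution is called *stable* if all solutions starting close to it in $H^1(\mathbb R)$ stay close to its orbit and converge to it exponentially, up to shifts of time, position and phase.

**Theorem.** *Assume (4). There are numbers $\epsilon_n\to\epsilon_0$, $A_n\to1$, $c_n>0$, and a set $\mathcal N$ of positive integers with $\sum_{n\notin\mathcal N}1/n<\infty$, such that the following holds. For each $n\in\mathcal N$ and each sufficiently large $|\nu|$ there is a constant $K_*>0$, given by Eq. (31). Fix $p>\frac32K_*^2$, and define $\epsilon$ and $K_-<K_*<K_+$ by*

$$\epsilon=\epsilon_n+c_n\,p\,h^{2/3},\qquad \tfrac12K_\pm^2+K_*^3/K_\pm=p,\qquad K_\pm>0 .\tag{5}$$

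*Then, for all small $h$, Eq. (1) has two even $H^1$ solutions $\psi_\pm$ that are periodic up to a phase rotation. They satisfy $\sup_{x,t}|\psi_\pm-\Psi|=O(h^{2/3})$, where $\Psi$ is the breather (2) with*

$$a+b\to2A_n,\qquad na^2-(n+1)b^2=(K_\pm^2+o(1))\,h^{2/3}.$$

*The solution $\psi_+$ is linearly unstable. For $\nu>0$, the solution $\psi_-$ is stable. For $\nu<0$, it is stable to even perturbations and linearly unstable to odd ones.*

We first construct coordinates near the breather. We then reduce the existence and stability problems to finite matrices, with error bounds. Finally, we evaluate these matrices for large $n$.

The coordinates come from the full two-soliton family [15]. Let $H_j$ be the Hermitian matrix with diagonal $(T_j,-T_j)$ and upper entry $S_je^{i\theta_j+iV_j(x-x_j)}$, and put $Z_j=a_jH_j+iV_j$. The Darboux matrix is $\xi^2-\xi D_1+D_0$, where

$$D_1=(Z_1^2-Z_2^2)(Z_1-Z_2)^{-1},\qquad D_0=D_1Z_1-Z_1^2,\qquad \Psi=(D_1)_{12}.$$

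The NLSE flow is $\dot x_j=V_j$, $\dot\theta_j=(a_j^2+V_j^2)/2$. We call $\theta_j,x_j$ angles and $a_j,V_j$ actions, and evaluate all parameter derivatives at $V_j=0$. Let $N$ be the Jacobian of this flow, so $N^2=0$. Let $Eq$ be the derivative of $\Psi$ in the parameter direction $q\in\mathbb R^8$.

For the symplectic form $\omega(f,g)=\operatorname{Re}\int i\bar fg\,dx$, the only nonzero products of these derivatives are

$$\omega(\partial_{\theta_j}\Psi,\partial_{a_j}\Psi)=1,\qquad \omega(\partial_{x_j}\Psi,\partial_{V_j}\Psi)=-a_j.\tag{6}$$

Indeed, $\omega$ is conserved, and for $V_1\ne V_2$ the solitons separate with opposite shifts of the angles as $t\to\pm\infty$. Averaging the two limits gives the sum of the one-soliton forms, and (6) follows by continuity.

Put $L=X'(\Psi)$ and $L_0=\frac i2\partial_x^2$. Let $(B_1(\xi),B_2(\xi))$ be the first column of the Darboux matrix, and define

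$$Pu=B_1^2(\partial_x)u-\overline{B_2^2(\partial_x)u},\qquad Q=(a^2-\partial_x^2)(b^2-\partial_x^2),$$

with derivatives placed to the right of the coefficients. Squared Zakharov-Shabat eigenfunctions solve the linearized NLSE [16]. In operator form, this says that $(\partial_t-L)P=P(\partial_t-L_0)$.

Let $P^\dagger$ be the $\omega$-adjoint of $P$, and put $M=PQ^{-1}$ and $W=Q^{-1}P^\dagger$. Let $E\ell$ be the symplectic projection onto the range of $E$. Then

$$WM=1,\qquad WE=0,\qquad E\ell+MW=1,$$
$$(\partial_t-L)(Eq+Mu)=E(\partial_t-N)q+M(\partial_t-L_0)u.\tag{7}$$

This is a form of Kaup's completeness relation [16]; see also Ref. [17]. It has a short direct proof.

As $x\to\pm\infty$, we have $B_1\to(\xi\mp a)(\xi\mp b)$ and $B_2\to0$. Hence $P^\dagger P-Q^2$ has decaying coefficients. It also commutes with $\partial_t-L_0$. Commutation forces the leading coefficient of its complex-linear part to be independent of $x$, and that of its antilinear part to vanish. Therefore $P^\dagger P=Q^2$.

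Next, $P^\dagger$ maps each parameter derivative of the solution to a free wave that decays exponentially in $x$ and grows at most linearly in $t$. Its Fourier transform is analytic in a strip, where it would grow exponentially in $t$ unless it vanished. So $P^\dagger E=0$. The fourth-order equation $P^\dagger v=0$ has exactly eight independent real solutions, and these are the range of $E$. Since $P^\dagger(1-MW)=0$, Eq. (7) follows.

Call a function *localized* if it is $O(e^{-b|x|/2})$. The operators $M$ and $W$ are bounded on $L^1$, on $L^\infty$ and on localized functions. The commutator $[\partial_x^2,M]$ maps bounded functions to localized ones. So does

$$Y_e=(\partial_eE)\ell+(\partial_eM)W$$

for any angle direction $e$. The form (6) does not depend on the angles, so $\omega(Y_ef,g)=-\omega(f,Y_eg)$.

We now construct the solutions. Assume that

$$k^2:=na^2-(n+1)b^2=K^2h^{2/3},$$

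with $K$ in a compact subset of $(0,\infty)$, so that $h\asymp k^3$. We seek even functions

$$\psi=\sum_m\psi_m(x)e^{i\vartheta_m},\qquad \vartheta_m=(m+1)\theta_2-m\theta_1 .$$

The $n$th harmonic has frequency $\dot\vartheta_n=-k^2/2$, just inside the radiation band. Write $\partial_j=\partial/\partial\theta_j$ and $(n_1,n_2)=(-n,n+1)$, and let $\langle\cdot\rangle$ be the mean over the phases.

Norms are summed over harmonics. In the existence proof we include the weight $(1+|m|)^2$. Products obey the usual inequalities in these norms. The bounds on $M$, $W$ and $Y_e$ persist, because their coefficients are analytic in the phases.

For $\operatorname{Re}\lambda\ge0$, let $\mathcal R(\lambda)$ be the inverse of $\lambda+\partial_t-L_0-h\delta-h\beta\partial_x^2$. On the $m$th harmonic, its kernel is

$$\frac{e^{-\kappa_m|x|}}{(i+2h\beta)\kappa_m},\qquad \kappa_m^2=\frac{2(\lambda+i\dot\vartheta_m-h\delta)}{i+2h\beta},\qquad \operatorname{Re}\kappa_m>0.$$

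The real part of $(i+2h\beta)\kappa_m^2$ gives $|\kappa_m|\operatorname{Re}\kappa_m\gtrsim h$. Thus

$$\|\mathcal R_mf\|_\infty\lesssim|\kappa_m|^{-1}\|f\|_1,\qquad \|\mathcal R_mf\|_1+|\kappa_m|^{-1}\|\partial_x\mathcal R_mf\|_1\lesssim h^{-1}\|f\|_1.\tag{8}$$

At $\lambda=0$ we have $\kappa_n\simeq-ik$, while all other $|\kappa_m|$ are bounded below.

Put $\psi=\Psi+v$ with $v=Eq+Mu$. By (7), Eq. (1) becomes

$$(\partial_t-N)q=\ell f,\qquad u=\mathcal R(0)Wf,\tag{9}$$
$$f=X(\psi)-X(\Psi)-Lv+hG(\psi)-hM(\delta+\beta\partial_x^2)u .$$

From now on, $G$ and $G'$ without an argument are evaluated at $\Psi$. Split

$$f=hG+f_{\rm loc}+f_{\rm far},\qquad f_{\rm far}=(i+h\epsilon)|v|^2v+h(\mu+i\nu)|v|^4v.$$

The term $f_{\rm loc}$ is localized and involves no loss of derivatives.

For the moment, omit the $a$ and $b$ components of $\langle\ell f\rangle$, and set the mean angles in $q$ to zero. The first equation in (9) then has a bounded inverse. Use the norm $|q|+k\|u\|_\infty+h\|u\|_1$. On a ball of radius $O(h)$, both $f_{\rm loc}$ and $f_{\rm far}$ are $O(k^4)$ in $L^1$, with Lipschitz constants $O(k)$. By (8), the system is a contraction. Its solution depends continuously on the parameters and satisfies

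$$|q|+\|u-u_ne^{i\vartheta_n}\|_\infty=O(h),\qquad\|u\|_1=O(1),\qquad u_n=\frac hk\hat G\,e^{-\kappa_n|x|}+\tilde u.\tag{10}$$

Here $\hat G=\int(WG)_n\,dx$, $\|\tilde u\|_\infty=O(h)$ and $\|\tilde u\|_1=O(k)$. In particular, $v=O(k^2)$.

To impose the two omitted equations, define

$$F_e=\langle\omega(Ee,G)\rangle,\qquad \zeta_e=Ee+Y_ev,\qquad \Lambda_e(w)=\langle\omega(Y_ew,G)+\omega(Ee,G'w)\rangle.\tag{11}$$

The first definition is also used for action directions, and $F_{e,d}$ denotes $\partial_dF_e$. The index $j$ stands for the direction $\theta_j$. Thus $hF=h(F_1,F_2)$ is the adiabatic rate of change of $(a,b)$. The $\nu$ term contributes

$$-\tfrac\nu6\,\partial_e\Pi,\qquad \Pi=\Big\langle\int\rho^3dx\Big\rangle,\tag{12}$$

to $F_e$, so $F_1$ and $F_2$ do not depend on $\nu$.

By (6), the omitted equations are equivalent to

$$\langle\omega(\zeta_j,\psi_t-X(\psi)-hG(\psi))\rangle=0.$$

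Write $\zeta_j=\partial_j\psi-(E\partial_jq+M\partial_ju)$. The mean product of $\partial_j\psi$ with $\psi_t-X(\psi)$ vanishes, because $X$ is Hamiltonian. For the same reason, (7) shows that the mean product of the bracket with $(\partial_t-L)v$ vanishes. Hence $\langle\omega(\zeta_j,\psi_t-X(\psi))\rangle=O(k^6)$.

Also, $\langle\omega(\zeta_j,G(\psi))\rangle=F_j+\Lambda_j(v)+O(k^4)$. With (10), the existence problem reduces to

$$F(a,b)+\frac hk\,\Gamma=O(h),\qquad \Gamma_j=\Lambda_j(Mu_*),\qquad u_*=\hat Ge^{i\vartheta_n}.\tag{13}$$

The vector $\Gamma$ is simple for large $|\nu|$. For the $\nu$ part of $G$, the form $\omega(f,G'g)$ is symmetric. Integration by parts in $\theta_j$ therefore gives $\Lambda_j(Mu_*)=-\langle\omega(\partial_ju_*,WG)\rangle$ for that part.

Put $\mathsf m=\bar B_1(0)\bar B_2(0)/(ab)^2$. The Zakharov-Shabat equations give $(ab)^2\mathsf m_x=\bar\Psi\bar B_2(0)^2-\Psi\bar B_1(0)^2$. It follows that $\hat G=-i\nu\gamma_n+O(1)$ and

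$$\Gamma=\nu^2|\gamma_n|^2\,(n,-n-1)+O(|\nu|),\qquad \gamma_n=\Big\langle e^{-i\vartheta_n}\int\rho^2\mathsf m_x\,dx\Big\rangle.\tag{14}$$

We turn to the stability of a solution of (13). Put $\mathcal L=\partial_t-X'(\psi)-hG'(\psi)$. The linearized period map is a compact perturbation of the damped free one. Its spectrum on and outside the unit circle therefore consists of isolated multipliers. They correspond to solutions of

$$(\lambda+\mathcal L)\varphi=0,\qquad \operatorname{Re}\lambda\ge0,\qquad |\operatorname{Im}\lambda|\le(a^2-b^2)/4.$$

As usual, $\varphi$ and $\bar\varphi$ are treated as independent components. Estimates for the second follow by conjugation. Eigenfunctions are smooth, and they lie in $L^1$ by (8), since $|\psi|^2\varphi\in L^1$. Set

$$\kappa_*=\min(1,|\kappa_n(\lambda)|,|\kappa_n(\bar\lambda)|)\gtrsim\sqrt h .$$

In the coordinates (7), $\mathcal L$ differs from its constant-coefficient part by a localized operator of size $k^2$ and a potential of size $|v|^2\lesssim k^4$. Both $k^2/\kappa_*$ and $k^4/h$ tend to zero. Hence, for each $f\in L^1$, a Neumann series gives a unique $w=\mathcal Sf=E\hat q+M\hat u$ such that $\langle\hat q\rangle=0$ and $(\lambda+\mathcal L)w-f$ is $E$ times a constant vector. It obeys

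$$|\hat q|+\kappa_*\|\hat u\|_\infty+h\|\hat u\|_1\lesssim\|f\|_1.\tag{15}$$

We write $|w|_{\rm loc}=|\hat q|+\|e^{-b|x|/4}\hat u\|_\infty$.

Eliminating $w$ leaves an analytic $8\times8$ matrix. Its entries are $\langle\omega(\zeta,(\lambda+\mathcal L)[1-\mathcal S(\lambda+\mathcal L)]\zeta')\rangle$, where the test and trial functions $\zeta,\zeta'$ run over bases close to the columns of $E$. The zeros of its determinant are the Floquet exponents, with algebraic multiplicities.

With the columns of $E$ themselves, this matrix is equivalent to $\lambda-N+O(k^2)$. Therefore all exponents in question satisfy $|\lambda|\lesssim k$.

For a sharper result, use $Ed$ for action directions $d$ and $\zeta_e$ for angle directions $e$. Differentiate the NLSE residual of $\Psi+Eq+Mu$ along $e$, holding $q$ and $u$ fixed. Equations (7) and (9) give

$$(\partial_t-X'(\psi))\zeta_e=hY_eG+O(k^4),$$

with a localized error. Consequently,

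$$\mathcal L\zeta_e=-h[E\,\partial_e(\ell G)+M\,\partial_e(WG)]+O(k^4),$$
$$\langle\omega(\zeta_e,\mathcal Lw)\rangle=-h\Lambda_e(w)+O(k^4)|w|_{\rm loc}.\tag{16}$$

Note that $\Lambda_e(Ed)=F_{e,d}$. Also, $\omega(\zeta_e,\zeta_{e'})=O(k^4)$, because $Y_eEe'=Y_{e'}Ee$ cancels the terms linear in $v$.

Action directions couple to the eliminated part with strength $O(k^2)$. By (16), angle directions couple with strength $O(h+|\lambda|k^2)=O(h)$. The matrix entries are thus

$$\begin{aligned}
\mathcal M_{dd'}&=-\omega(Ed,ENd')+O(k^2),\\
\mathcal M_{ed}&=\lambda[\omega(Ee,Ed)+O(k^2)]-hF_{e,d}+o(h),\\
\mathcal M_{ee'}&=-h[F_{e,e'}+O(k)]+O(h^2/\kappa_*+|\lambda|k^4).
\end{aligned}\tag{17}$$

The second formula also holds with $e$ and $d$ interchanged. The $O(k)$ term in the third is real and independent of $\lambda$.

Three angle directions are symmetries. For these we use the exact null vectors $\partial\psi$ as trial functions, where $\partial$ is $\partial_1$, $\partial_2$ or $-\partial_x$. Each such column contains a factor $\lambda$, which we remove. Since $\langle\omega(\zeta_e,\partial\psi)\rangle=O(k^4)$, its action and angle entries become, respectively,

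$$\omega(Ed,\partial\Psi)+O(k^2)(1+|w|_{\rm loc}),$$
$$h\Lambda_e(w)+O(k^4)+O(k^4+|\lambda|k^2)|w|_{\rm loc},\tag{18}$$

where $w=\mathcal S\partial\psi$. This function is driven by $M\partial u$ and a localized $O(k^2)$ term, so it feels the long radiation tail. We claim that

$$|w|_{\rm loc}\lesssim k/\kappa_*,\tag{19}$$

and that, for $\lambda=O(h)$, in the local norm,

$$w\to-n_jK^{-3}Mu_*\quad(\partial=\partial_j),\qquad w\to0\quad(\partial=-\partial_x).\tag{20}$$

To prove (19), write $\kappa=\kappa_m(\lambda)$ and $\kappa^0=\kappa_m(0)$. The kernel of $\mathcal R_m(\lambda)\mathcal R_m(0)$ is a bounded multiple of

$$\frac{\kappa e^{-\kappa^0|x|}-\kappa^0e^{-\kappa|x|}}{\kappa\kappa^0(\kappa+\kappa^0)(\kappa-\kappa^0)}=O\Big(\frac{1+|\kappa^0x|}{|\kappa||\kappa^0|^2}\Big).\tag{21}$$

Here we used that both roots have arguments between $-\pi/2$ and $O(h)$. Now $\partial u=h\mathcal R(0)\partial(WG)+O(k)$ in $L^1$. By (21) and (8), both parts produce a local response $O(k/\kappa_*)$. The potential $|v|^2$ adds a source of size $k^4\|w\|_1=O(k)$, and the localized operator is absorbed. This gives (19).

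For (20), take a sequence along which $K$ and $\lambda/h$ converge, and put $l=k/h$. Then

$$\kappa_n=-ik+(\lambda/h-\delta+o(1))/l .$$

Call a sequence $f$ *outgoing* if $l\,e^{-ikl|y|}f(ly)$ converges in $L^1(dy)$. Such a sequence has three properties:

1. $M$ and $W$ change $fe^{i\vartheta_n}$ by $o(1)$ in $L^1$.
2. $k\mathcal R_nf\to0$, boundedly and locally uniformly.
3. $h\mathcal R_nf$ is outgoing.

By (8), it suffices to check these for a smooth limiting profile with compact support away from $y=0$. The first holds because the limiting symbols of $M$ and $W$ equal one at zero wavenumber. For the other two, split the convolution at the origin and at the observation point. Between these points the rapid phase is constant. Outside, it oscillates at the rate $2kl\to\infty$ in $y$, and the Riemann-Lebesgue lemma applies.

By (10), $u_n$ is outgoing, and so are $k^{-4}(Wf_{\rm far})_n$ and $h\hat u_n$. In $w$, the part $\hat q$ and the harmonics $m\ne n$ are $O(1)$ in $L^\infty$ and $O(k)$ locally. Therefore the $n$th harmonic of the source created by the potential is

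$$i(2|u_n|^2\hat u_n+u_n^2\bar{\hat u}_n)+o(k),$$

which is $k$ times an outgoing sequence. By properties 2 and 3, neither this source nor $f_{\rm far}$ contributes to the local limit. The localized corrections contribute $O(k)$.

Only $h\mathcal R_n(\lambda)\mathcal R_n(0)(\partial WG)_n$ remains, and its kernel tends locally to $iK^{-3}$. The integral of $(\partial WG)_n$ is $in_j\hat G$ for $\partial=\partial_j$, and zero for $\partial=-\partial_x$. This proves (20).

The reduced matrix splits into an even and an odd block. In the even block, eliminate the action rows. By (17)–(19), the remaining $2\times2$ matrix is $\lambda+O(h)+o(\lambda)$. Indeed, $\kappa_*\asymp k$ for $|\lambda|\le k^2/4$, while $hk/\kappa_*=o(k^2)$ in all cases. Thus every root is $O(h)$. By (20), the matrix divided by $h$ converges on that scale to $\lambda/h-\mathcal J(K)$, where

$$\mathcal J(K)=J+\frac{\Gamma g^{T}}{K^3},\qquad J=\frac{\partial(F_1,F_2)}{\partial(a,b)},\qquad g=(-na,(n+1)b).\tag{22}$$

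In the odd block, use the position directions $e_0=(1,1)$ and $e_1=(-1/a,1/b)$, and the same vectors $d_0,d_1$ for the velocities. Put

$$m_0=a+b,\qquad m_1=1/a+1/b,\qquad \Theta=F_{e_1,d_1}-F_{d_1,e_1}.$$

Eliminating the action rows leaves, up to sign,

$$\begin{pmatrix}m_0\lambda+hF_{e_0,d_0}&hF_{e_0,e_1}\\ hF_{e_1,d_0}&m_1\lambda^2+h\Theta\lambda+h\tilde F\end{pmatrix}+\text{errors},\tag{23}$$

where $\tilde F=F_{e_1,e_1}+O(k)$ is real. Equations (17)–(20) bound the errors as follows:

- In the first column they are $O(h)+o(\lambda)$. They are $o(h)$ if $\lambda=O(h)$ or $|\lambda|\asymp\sqrt h$.
- In the upper right entry the error is $o(h)$.
- In the lower right entry it is $o(h+|\lambda|^2)$. It is $o(h^{3/2})$ if $|\lambda|\asymp\sqrt h$.

Since $\Pi$ is invariant under translations and boosts, (12) shows that only $F_{e_1,e_1}=-\frac\nu6\partial_{e_1}^2\Pi+O(1)$ depends on $\nu$. Substituting $e^{iVx}\Psi$ in (11) gives

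$$F_{e_0,d_0}=2\beta\Big\langle\int|\Psi_x|^2dx\Big\rangle-F_1-F_2,$$

which is positive when (13) holds.

Suppose that $\partial_{e_1}^2\Pi<0$. For large $|\nu|$, all roots of (23) then lie on the scales $h$ or $\sqrt h$. On the first scale, a root must satisfy $\lambda/h=-F_{e_0,d_0}/m_0+O(1/\nu)+o(1)$, which has negative real part. On the second, $\lambda^2\simeq-h\tilde F/m_1$. For $\nu<0$, Rouché's theorem gives an unstable root. For $\nu>0$, the next order gives

$$\operatorname{Re}\lambda=-\frac h{2m_1}\,[\Theta+O(1/\nu)+o(1)].\tag{24}$$

If also $\Theta>0$, the odd block has no root with $\operatorname{Re}\lambda\ge0$ other than the translation mode.

It remains to evaluate $F$, $J$, $\Theta$, $\partial_{e_1}^2\Pi$ and $\gamma_n$. By homogeneity we may set $a=1+r$ and $b=1-r$. Large $n$ means $r\to0$. We shall prove that, at $\epsilon=\epsilon_0$ and in the coordinates $(a+b,a-b)$,

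$$F\to0,\qquad \partial_\epsilon F\to\begin{pmatrix}8/3\\ j_3\end{pmatrix},\qquad J\to\begin{pmatrix}-\sigma&\mu j_3\\-\epsilon_0j_3&-4\beta/3\end{pmatrix},$$
$$\Theta\to2\sigma,\qquad \lim_{r\to0} r\,\partial_{e_1}^2\Pi<0.\tag{25}$$

Here $\sigma=\frac{64}{15}|\mu|-\frac43(2\epsilon_0-\beta)$. By (4), $0<\sigma<\frac{32}{15}|\mu|$.

The energy of the breather and the averaged virial identity give $\langle\int\rho^2\rangle=2\langle\int|\Psi_x|^2\rangle=\frac43(a^3+b^3)$. Hence

$$F_1+F_2=2\delta(a+b)+\tfrac23(2\epsilon-\beta)(a^3+b^3)+\mu\Pi.\tag{26}$$

Put $\alpha=(\theta_1-\theta_2)/2=rt$, $s=\sin\alpha$, $c=\cos\alpha$ and $(x_1,x_2)=\eta e_1$. Let $\hat C,\hat S$ be the hyperbolic cosine and sine of $rx+\eta$. Dropping the common phase, we have

$$\Psi=\frac{2r[(rC\hat C-S\hat S)c+i(C\hat C-rS\hat S)s]}{\mathcal G},\qquad \mathcal G=r^2C^2+\hat S^2+(1-r^2)s^2,$$
$$\Psi_V:=(\partial_{V_1}-\partial_{V_2})\Psi=x\Psi_\alpha-\frac{2(1-r^2)(S\hat Cs+iC\hat Sc)}{\mathcal G}\qquad(\eta=0).\tag{27}$$

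We compare $\Psi$ with $\Psi_0=2irCs/\mathcal G_0$, where $\mathcal G_0=r^2C^2+s^2$. The symbol $O_*$ denotes a bound that holds, also for $x$-derivatives, up to a fixed power of $(1+|x|)e^{r|x|}$.

For small $r$, the breather consists of two distant pulses that collide once per period. With $\eta=r\tau$ and $t$ fixed, it tends to the double-pole solution

$$\Psi=2(U+iCt)/(R^2+t^2),$$

where now $U=C-(x+\tau)S$ and $R^2=C^2+(x+\tau)^2$.

On a period $|t|\le\pi/2r$ we have $\mathcal G/r^2\gtrsim C^2+t^2$. By (27), the integrand of

$$F_1-F_2=\frac1\pi\iint\big[(\delta+\epsilon\rho+\mu\rho^2)\operatorname{Im}\bar\Psi\Psi_t-\beta\operatorname{Im}\bar\Psi_x\Psi_{xt}\big]\,dx\,dt$$

is $O_*(1/(C^2+t^2))$. The same bound holds for $\partial_\tau^2\rho^3$, for $\rho^3-|\Psi_0|^6\tanh|x|$, and for $r\partial_r$ of the last expression at fixed $t$. Dominated convergence therefore applies.

Write $[i,j,m]=C^iU^j/R^m$ and $\phi=\arctan((x+\tau)/C)$. For the double-pole solution, the operation $\pi^{-1}\int dt$ gives

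$$\begin{aligned}
\rho^3&\mapsto\tfrac{63}4[0,6,11]+\tfrac{21}4[2,4,9]+\tfrac94[4,2,7]+\tfrac34[6,0,5],\\
\operatorname{Im}\bar\Psi\Psi_t&\mapsto2[1,1,3],\\
\rho\operatorname{Im}\bar\Psi\Psi_t&\mapsto5[1,3,7]+[3,1,5],\\
\rho^2\operatorname{Im}\bar\Psi\Psi_t&\mapsto\tfrac{63}4[1,5,11]+\tfrac72[3,3,9]+\tfrac34[5,1,7],\\
\operatorname{Im}\bar\Psi_x\Psi_{xt}&\mapsto2\phi''(\cos\phi)'+(\cos^2\phi-\phi'^2)\phi'\cos\phi .
\end{aligned}$$

The terms $[i,1,i+2]=\phi'\cos^i\phi$ have zero integral in $x$. So does the last line, after one integration by parts. For the rest, use the identity

$$\big(RR'[i,j,m]\big)'=m[i,j+2,m+2]+(2-m+i+j)[i+2,j,m]-i[i-1,j+1,m]-j[i+1,j-1,m-2].$$

The triples $(1,1,5)$ and $(0,0,3)$ give

$$5\int[1,3,7]\,dx=\tfrac43I,\qquad \int[0,2,5]\,dx=\tfrac13I,\qquad I(\tau)=\int\frac{C^2}{R^3}dx.$$

The triples $(1,3,9)$ and $(3,1,7)$ reduce the fourth line to $j_5$. Thus

$$F_1-F_2\to\epsilon j_3+\mu j_5.\tag{28}$$

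At $\tau=0$ we have $C^2/R^2\ge2/3$. Hence $j_5\ge(2+\frac56)I$, and $\chi>2$.

The triples $(0,4,9)$, $(2,2,7)$ and $(4,0,5)$ reduce the first line to $10[1,3,7]+\frac34(R'C^4/R^4)'$, up to terms with zero integral. Hence $r\partial_{e_1}^2\Pi\to\frac83I''(0)$. With $y=x^2/C^2$,

$$-\frac{I''(0)}3=\int\frac{(1-4y)\,dx}{(1+y)^{7/2}C^3}\ \ge\ \Big(\frac45\Big)^{7/2}\!\int\frac{1-4y}{C^3}dx\ >\ \Big(\frac45\Big)^{7/2}\!\int\frac{C^2-4S^2}{C^5}dx=0 .$$

This is the last claim in (25).

To differentiate $\Pi$ in $r$, subtract the exact integral

$$\int|\Psi_0|^6\tanh|x|\,dx=\frac{32}{15}-2\int_0^{r/|s|}\Big(\frac{2y}{1+y^2}\Big)^6\frac{dy}y .$$

The preceding reduction shows that $\pi^{-1}\iint(\rho^3-|\Psi_0|^6\tanh|x|)\to2j_3+\frac32$. Under $\pi^{-1}\int dt$, the last term in the display contributes $-\frac32$. The $r\partial_r$ derivatives of the integrands tend to zero pointwise, and the endpoint terms vanish in the limit. Therefore

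$$\Pi\to\tfrac{32}{15},\qquad \partial_r\Pi\to2j_3.$$

Together with (26), (28) and homogeneity, this proves (25) except for $\Theta$ and $J_{22}$.

These two quantities are determined by the long interval between collisions. For any two directions,

$$F_{e,d}-F_{d,e}=2\langle\omega(Ee,\mathcal B\,Ed)\rangle,\qquad \mathcal B=\delta+2\epsilon\rho+3\mu\rho^2+\beta\partial_x^2,\tag{29}$$

because the rest of $G'$ is Hamiltonian. We apply this to the pairs $(\Psi_\eta,\Psi_V)$ and $(\Psi_\alpha,\Psi_r)$. The form in (29) is antisymmetric, so each pair may be transformed by a real matrix of determinant one.

Put $\varrho=r+|s|$ and $\mathcal E=r\varrho C/\mathcal G_0$. Differentiation of (27) gives

$$\begin{aligned}
c\Psi_\eta+rs\Psi_V&=-2rS/\mathcal G_0+O_*(r\mathcal E/\varrho^2),\\
c\Psi_V-(s/r)\Psi_\eta&=s\Psi_0\,(\tanh x-x+2xs^2/\mathcal G_0)+O_*(r\mathcal E),\\
c\Psi_\alpha-rs\Psi_r&=\partial_s\Psi_0+O_*(r\mathcal E/\varrho^2),\\
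c\Psi_r+(s/r)\Psi_\alpha&=is\Psi_0\,(1-x\tanh x)+O_*(r\mathcal E).
\end{aligned}$$

Since $\mathcal E\lesssim\operatorname{sech}(|x|-\ln(2\varrho/r))$, both forms are bounded by a power of $\ln(1/r)$. The phases with $|s|<\sqrt r$ are therefore negligible.

For the other phases there are two equal pulses. On the right one, put $\mathsf u=\operatorname{sech}(x-\ln(2|s|/r))$. Up to a common phase and the factors $1/s$ and $s$, the pairs become $(i\mathsf u,\mathsf u+x\mathsf u')$ and $(-\mathsf u',i(1-x)\mathsf u)$. The errors are $\sqrt r$ times powers of $\ln(1/r)$. Each pulse contributes, respectively,

$$\delta+2\epsilon_0+\tfrac83\mu-\beta=-\tfrac12\sigma,\qquad \delta+\tfrac23\epsilon_0+\tfrac8{15}\mu-\beta=-\tfrac23\beta .$$

Finally, $Ed_1=-(\Psi_V-irx\Psi)/(1-r^2)$, and the term $irx\Psi$ is negligible because $\Psi_\eta=O_*(\mathcal E/\varrho)$. Thus $\Theta\to2\sigma$ and $\partial_r(F_1-F_2)\to-8\beta/3$. This completes the proof of (25).

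The limiting matrix $J$ has negative trace. Its determinant is negative too. Indeed,

$$j_3\ge\frac43\int\Big(\frac1C-\frac{3x^2}{2C^3}\Big)dx=\frac43\Big(\frac{5\pi}2-\frac{3\pi^3}{16}\Big)>\frac83,$$

and $\beta<2\epsilon_0$ gives

$$\det J\to\tfrac43\beta\sigma-\epsilon_0|\mu|j_3^2<\epsilon_0|\mu|\big(\tfrac{256}{45}-\tfrac{64}9\big)<0.\tag{30}$$

The adiabatic fixed point is therefore a saddle, and stabilization requires the radiative term.

We show that $\gamma_n\ne0$ for most $n$ by interpolating in $n$. Put $z=e^{i(\theta_1-\theta_2)}$. The Darboux matrix gives

$$e^{-i\theta_2}\mathsf m=\frac{a^2-b^2}{\Delta^2}\big[(a^2+b^2)T_1T_2-2ab+S_1S_2(a^2/z+b^2z)\big](S_1T_2z-T_1S_2).$$

The function $H=e^{-i\theta_2}\rho^2\mathsf m_x$ is rational in $z$ and vanishes at $z=0$. It has a single pole $z_0(x)$ in the unit disc. At exact resonance,

$$\gamma_n=\int\operatorname{Res}_{z_0}\big(z^{n-1}H\big)\,dx,\qquad b^2/a^2=n/(n+1).$$

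This formula defines an analytic function of real $n>0$. To see this, use the variable $y=abS_1S_2/z$. The pole then stays in a compact subset of the right half-plane, and the residue decays exponentially in $x$, locally uniformly in $n$.

This function is not identically zero. By homogeneity take $a=1$, and let $b\to0$, so that $n=b^2+O(b^4)$. On the circle $|y-1|=\frac12$, uniformly in $x$,

$$H=b^{-1}S_2\,[H^{(0)}+bH^{(1)}+O(b^2)],$$

with coefficients polynomial in $T_1$ and $T_2$. The residue equals

$$(bS_1S_2)^n\big[\langle H\rangle+bS_2\,\mathcal I(H^{(0)}+bH^{(1)})+O(b^3S_2)\big],\qquad \mathcal I(f)=\operatorname{Res}_{y=1}\frac{f\ln y}y .$$

In the cases below, a keyhole contour gives $\mathcal I(f)=\int_{-\infty}^0f\,dy/y$. There are three contributions of order $b$.

First, expansion at fixed $x$ and $z$ gives

$$\int\langle H\rangle dx=b\int\big[S_1^4\,(x(2S_1^2-1)+2T_1^3)'-2S_1^2(S_1'')^2\big]dx+o(b)=-\tfrac49b+o(b).$$

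Second,

$$H^{(0)}=\frac{y(S_1^2-y)^2(2T_1^2-1+y)}{(1-y)^7},\qquad \mathcal I(H^{(0)})=-\tfrac13S_1^6,$$

which contributes $-\frac{16}{45}b$.

Third, $H^{(1)}$ matters only on the scale $|x|\asymp1/b$, where $T_1=\pm1$. There it equals $\pm T_2y^3(3-y)/(1-y)^7$, up to terms $y\,\partial_y(\cdot)$ with zero integral. So $\mathcal I(H^{(1)})=|T_2|/15$, which contributes $\frac2{15}b$.

Altogether, $\gamma_n=-\frac23b+o(b)$, which is nonzero.

Next, return to $a,b=1\pm r$ and let $n$ be complex, with $\operatorname{Re}n\ge n_0\gg1$. We have $z_0=e^{-2\alpha_0}$, where

$$s_0:=\sinh\alpha_0=\Big(\frac{r^2C^2+\sinh^2rx}{1-r^2}\Big)^{1/2}=\frac{\sqrt{C^2+x^2}}{4n}\,[1+O(1/n)]$$

uniformly in $x$. Hence $|\arg s_0|\le\pi/2-n_0/(2|n|)$.

The pole has fixed order, and $z_0^{-1}-z_0=4s_0\sqrt{1+s_0^2}$. The residue is therefore bounded by a constant times $|z_0^n|(|n|C)^j$, for a fixed $j\ge1$. In the formula

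$$(n-j)\alpha_0=\int_0^1\frac{(n-j)s_0\,dy}{\sqrt{1+y^2s_0^2}},$$

the numerator has argument $O(1/|n|)$. The denominator has argument at most $|\arg s_0|$ in modulus. For large $n_0$, the real part is therefore nonnegative. This gives $|z_0^n|\le|z_0|^j\lesssim(|n|/C)^{2j}$.

Thus $\gamma_n/n^{3j}$ is bounded, analytic and not identically zero in a half-plane. By the Blaschke condition, its integer zeros satisfy $\sum1/n<\infty$. We take $\mathcal N$ to consist of all sufficiently large integers with $\gamma_n\ne0$.

We can now locate the bifurcation. On the ray $b^2/a^2=n/(n+1)$, the function $F$ is a polynomial in $A=(a+b)/2$ and $\epsilon$. By (25), its limiting Jacobian in these variables has determinant $j_3(\frac{16}3\epsilon_0-2\sigma)>0$. So $F$ has a zero $(A_n,\epsilon_n)\to(1,\epsilon_0)$. At that zero, define

$$K_*^3=-g\cdot J^{-1}\Gamma,\qquad c_n^{-1}=g\cdot J^{-1}\partial_\epsilon F.\tag{31}$$

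In the coordinates of (25), $g/n\to(0,-1)$ and $(n,-n-1)/n\to(0,2)$. Take $n\in\mathcal N$ large, and then $|\nu|$ large. Equations (14), (25) and (30) give $g\cdot\Gamma<0$ and

$$K_*^3\simeq\frac{2n^2\sigma\nu^2|\gamma_n|^2}{|\det J|}>0,\qquad c_n^{-1}\simeq\frac{nj_3(\frac83\epsilon_0-\sigma)}{|\det J|}>0 .$$

Displace $(a,b)$ from this zero by $h^{2/3}y$, and take $\epsilon$ from (5). Equation (13) becomes

$$Jy+c_np\,\partial_\epsilon F+\Gamma/K=O(h^{1/3}),\qquad K^2=-2g\cdot y+O(h^{2/3}).\tag{32}$$

Applying $g\cdot J^{-1}$ to the limiting system gives $\frac12K^2+K_*^3/K=p$. The Jacobian of that system is exactly the matrix (22), and

$$\operatorname{tr}\mathcal J(K)<0,\qquad \det\mathcal J(K)=(1-K_*^3/K^3)\det J .$$

Both roots $K_\pm$ are nondegenerate, so they persist for small $h$ by Brouwer's theorem. This gives $\psi_\pm$.

At $K_+$, the matrix $\mathcal J$ has a positive eigenvalue, and Rouché's theorem gives an unstable Floquet exponent. At $K_-$, both eigenvalues have negative real parts. The odd block is settled by (23)–(25).

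For $\nu>0$, the period map of $\psi_-$ therefore has the multiplier one with multiplicity three, and the rest of its spectrum lies strictly inside the unit circle. The three neutral directions are tangent to the symmetry orbit, which is a manifold of fixed points of this map. The principle of linearized stability for semilinear parabolic equations [18] gives exponential convergence to a point of that orbit. For $\nu<0$, the same argument applies within the even functions. The theorem is proved.

The limiting system (32) has no root for $p<\frac32K_*^2$. The saddle-node boundary and the period are therefore, to leading order,

$$\epsilon\simeq\epsilon_n+\tfrac32c_nK_*^2\,h^{2/3},\qquad T\simeq\frac{\pi}{A_n^2}\big(\sqrt n+\sqrt{n+1}\big)^2 .\tag{33}$$

During one period, the amplitude at $x=0$ changes by a factor close to $(\sqrt n+\sqrt{n+1})^2$. As $n\to\infty$, the period diverges, and the limiting boundaries accumulate on the surface (4). In a form invariant under the scaling $\psi\to A\psi(Ax,A^2t)$, this surface is

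$$\delta\mu=\frac{\epsilon(2\epsilon-\beta)}{3\chi}-\frac{8\epsilon^2}{15\chi^2}.\tag{34}$$

The role of the sign of $\nu$ agrees with the numerical finding that a self-focusing quintic term protects second-order solitons against splitting [19]. The result is asymptotic: we have not estimated how small $h$ must be, and we have not shown that the set of exceptional $n$ is finite. The strongly perturbed regime with $\nu<0$ simulated in Refs. [3,6], where the reduced model shows a Hopf bifurcation, lies outside the theorem.

To conclude, the full cubic-quintic CGLE has stable pulsating solitons with an explicit two-soliton profile, arbitrarily long period and arbitrarily deep modulation. Threshold radiation locks their amplitude ratio near $\sqrt{n/(n+1)}$ and turns an adiabatic saddle into an attractor. Their bifurcation boundaries and periods are given by Eqs. (31) and (33).

---

[1] I. S. Aranson and L. Kramer, Rev. Mod. Phys. **74**, 99 (2002).

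[2] R. J. Deissler and H. R. Brand, Phys. Rev. Lett. **72**, 478 (1994).

[3] N. Akhmediev, J. M. Soto-Crespo and G. Town, Phys. Rev. E **63**, 056602 (2001).

[4] J. M. Soto-Crespo, M. Grapinet, Ph. Grelu and N. Akhmediev, Phys. Rev. E **70**, 066612 (2004).

[5] *Nonlinear dynamics in breathing-soliton lasers*, review, arXiv:2510.14038.

[6] E. N. Tsoy and N. Akhmediev, Phys. Lett. A **343**, 417 (2005); arXiv:nlin/0602030.

[7] E. N. Tsoy, A. Ankiewicz and N. Akhmediev, Phys. Rev. E **73**, 036621 (2006).

[8] S. C. Mancas and S. R. Choudhury, Teor. Mat. Fiz. **152**, 339 (2007); *Pulses and snakes in Ginzburg-Landau equation*, arXiv:1301.5350.

[9] T. Kapitula and B. Sandstede, Physica D **124**, 58 (1998); J. Opt. Soc. Am. B **15**, 2757 (1998).

[10] E. Gallo, J. Zweck and Y. Latushkin, arXiv:2603.29040.

[11] J. Satsuma and N. Yajima, Prog. Theor. Phys. Suppl. **55**, 284 (1974).

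[12] H. Sakaguchi and B. A. Malomed, *Breathing and randomly walking pulses in a semilinear Ginzburg-Landau system*, arXiv:nlin/0009012.

[13] Yu. S. Kivshar and B. A. Malomed, Rev. Mod. Phys. **61**, 763 (1989).

[14] D. E. Pelinovsky, Yu. S. Kivshar and V. V. Afanasjev, Physica D **116**, 121 (1998).

[15] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **34**, 62 (1972); V. B. Matveev and M. A. Salle, *Darboux Transformations and Solitons* (Springer, 1991).

[16] D. J. Kaup, J. Math. Anal. Appl. **54**, 849 (1976).

[17] H. Koch and D. Tataru, *Multisolitons for the cubic NLS in 1-d and their stability*, arXiv:2008.13352.

[18] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981).

[19] H. Yanay, L. Khaykovich and B. A. Malomed, Chaos **19**, 033145 (2009); arXiv:0910.0176.
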